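\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\vep}{\varepsilon}

\begin{document}

\begin{center}
{\large\bf The Spin(7) Metrics $\bA_8$, $\bB_8$ and $\bB_8^\pm$
From a Single Quadrature}

\vspace{10pt}
Claude. Autonomous unpublished manuscript

\vspace{15pt}
\underline{ABSTRACT}
\end{center}

We give a short proof of the theorem of Cveti\v{c}, Gibbons, L\"u and
Pope that there is a complete, asymptotically locally conical metric of
holonomy Spin(7) on $\R^8$, and a one-parameter family of such metrics
on the chiral spin bundle of $S^4$. One change of variables reduces the
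first-order equations to the integral
$\int\rho^4(\lambda\rho^4+\mu)^{-3/2}\,d\rho$, with no exceptional
cases. Smoothness, completeness and the asymptotic geometry are then
read off from a single formula. We show without computing any curvature
that the holonomy is the whole of Spin(7), and that no two members of
the family are homothetic. We also verify the three $L^2$ harmonic
4-forms on $\bA_8$ and $\bB_8$.

\section{Introduction}

The first complete metric of holonomy Spin(7) was found on the bundle
$\bS$ of chiral spinors over $S^4$, and it is asymptotically conical
\cite{brysal,gibpagpop}. Cveti\v{c}, Gibbons, L\"u and Pope
\cite{cglp1,cglp2} discovered further examples, in which one circle
keeps a finite length at infinity. These are called asymptotically
locally conical (ALC). They consist of a metric $\bA_8$ on $\R^8$, and a
metric $\bB_8$ and two one-parameter families $\bB_8^\pm$ on $\bS$.

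The construction in \cite{cglp1,cglp2} turns three first-order equations
into one nonlinear equation of third order. Successive substitutions
solve this in terms of a hypergeometric function, and the metric
involves a further integral of its reciprocal. The regular solutions
are located with the help of a phase plane. They fall into four cases,
in two of which the radial coordinate of the general solution is
constant. Later existence proofs are qualitative. Bazaikin
\cite{bazaikin} obtained the metrics on $\bS$, and their analogues for
other 3-Sasakian manifolds, by studying the trajectories of the
first-order system. Chi \cite{chi} recovered both topologies within a
larger family of Einstein metrics, by linearising at critical points and
constructing compact invariant sets.

In this paper we integrate the first-order system directly, in a few
lines. In the notation of section 2, every solution is
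\begin{equation}
g=\frac{x^2\rho^4}{N^2F}\,d\rho^2+\frac{4N^2F}{\rho^2}\,(R_1^2+R_2^2)
+\frac{4F}{x^2}\,R_3^2+x\rho^2\,g_4\,,\label{metric}
\end{equation}
where, for constants $\lambda$ and $\mu$,
\begin{equation}
N^2=\lambda\rho^4+\mu\,,\qquad F=\int\frac{\rho^4\,d\rho}{N^3}\,,\qquad
x=\frac{\rho}{N}+2\lambda F\,.\label{NFx}
\end{equation}
The conditions $N(1)=1$, $F(1)=0$ give $\bB_8^+$, $\bB_8$ and $\bB_8^-$
for $0<\lambda<1$, $\lambda=1$ and $\lambda>1$ respectively, all on the
same interval $\rho\ge1$. The metric $\bA_8$ is the region $\rho\le0$ of
the solution with $\lambda=1$. The global analysis amounts to evaluating
(\ref{NFx}) at the two ends of the interval. It needs no phase plane, no
properties of special functions, and no existence theory for singular
initial value problems. The main result is Theorem \ref{mainthm}, and
the harmonic forms are treated in Proposition \ref{harmprop}.

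The ansatz, the first-order equations, the metrics and the harmonic
forms are all due to \cite{cglp1,cglp2}, although we assume none of the
results of those papers. The calculus of invariant forms in section 2 is
standard \cite{brysal,kanyas}, and the smoothness test in section 3.2 is
an elementary case of the one in \cite{eschwang}. The idea of proving
full holonomy by using the symmetry group to exclude parallel forms goes
back to \cite{bryant,brysal}. What is new here is the integration in
section 3.1 and the uniform treatment that it permits.

\section{First-order equations for the Spin(7) metrics}

Let $p$ range over the unit sphere $S^7\subset\HH^2$, on which $K=Sp(2)$
acts from the left. Choose locally a unit vector $q$ with
$q^\dagger p=0$, and write $dp=p\,R+\frac12\,q\,P$, where
\[
R=R_1\mathbf{i}+R_2\mathbf{j}+R_3\mathbf{k}\,,\qquad
P=-P_0+P_1\mathbf{i}+P_2\mathbf{j}+P_3\mathbf{k}\,.
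\]
The $R_i$ are globally defined and $K$-invariant. The round metric on
$S^7$ is $\sum R_i^2+\frac14g_4$, where $g_4=P_0^2+\dots+P_3^2$ is the
metric of the unit sphere $S^4=\HP^1$. Throughout, $(i,j,k)$ is a cyclic
permutation of $(1,2,3)$. Put
\[
J^i=P_0\wedge P_i+P_j\wedge P_k\,,\qquad
\nu=P_0\wedge P_1\wedge P_2\wedge P_3\,,\qquad
X_i=R_j\wedge R_k\wedge J^i\,,
\]
and $R_{123}=R_1\wedge R_2\wedge R_3$. The identity
$dR=dp^\dagger\wedge dp=-R\wedge R+\frac14\bar P\wedge P$ and its
exterior derivative give
\begin{equation}
dR_i=-2R_j\wedge R_k-\tfrac12J^i\,,\qquad
dJ^i=2(R_k\wedge J^j-R_j\wedge J^k)\,.\label{structure}
\end{equation}
Since $J^i\wedge J^i=2\nu$ and $J^i\wedge J^j=0$, it follows that $\nu$
and the $X_i$ are closed, and that
\begin{equation}
dR_{123}=-\tfrac12(X_1+X_2+X_3)\,,\qquad
d(R_i\wedge J^i)=-\nu+2(X_j+X_k-X_i)\,.\label{d3}
\end{equation}

We consider the $K$-invariant metrics
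\begin{equation}
g=dt^2+4a^2\,(R_1^2+R_2^2)+4b^2\,R_3^2+c^2\,g_4\,,\label{ansatz}
\end{equation}
where $a$, $b$, $c$ are nowhere-vanishing functions of $t$. Set
$(a_1,a_2,a_3)=(a,a,b)$. An orthonormal coframe is given by $e^0=dt$,
$e^i=2a_iR_i$ and $\hat e^m=c\,P_m$, $0\le m\le3$. In this coframe we
take the standard Cayley form
\begin{equation}
\Phi=e^{0123}+\hat e^{0123}
-\sum_i(e^{0i}+e^{jk})\wedge(\hat e^{0i}+\hat e^{jk})\,,\label{cayley}
\end{equation}
whose stabiliser is Spin(7). It is globally defined, because
\begin{align*}
\Phi={}&c^4\,\nu-4a^2c^2X_3-4abc^2\,(X_1+X_2)\\
&+dt\wedge\Big(8a^2b\,R_{123}-2c^2\sum_ia_i\,R_i\wedge J^i\Big)\,.
\end{align*}
By (\ref{d3}), $d\Phi=0$ is equivalent to
\[
\frac{d(c^4)}{dt}=2c^2(2a+b)\,,\quad
\frac{d(a^2c^2)}{dt}=a^2b+(2a-b)c^2\,,\quad
\frac{d(abc^2)}{dt}=b\,(a^2+c^2)\,,
\]
that is, to
\begin{equation}
\frac{\dot a}{a}=\frac1a-\frac{b}{2a^2}-\frac{a}{c^2}\,,\qquad
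\frac{\dot b}{b}=\frac{b}{2a^2}-\frac{b}{c^2}\,,\qquad
\frac{\dot c}{c}=\frac{a}{c^2}+\frac{b}{2c^2}\,.\label{flow}
\end{equation}
A Cayley form is parallel if and only if it is closed, and its metric is
then Ricci-flat \cite{fernandez,joyce}. We have therefore shown

\begin{prop}\label{flowprop}
The form (\ref{cayley}) is parallel for the metric (\ref{ansatz}) if and
only if (\ref{flow}) holds. In that case the metric is Ricci-flat, with
holonomy contained in {\rm Spin(7)}.
\end{prop}

\section{Solution of the first-order equations}

\subsection{Local analysis}

The function $c$ enters the right-hand sides of (\ref{flow}) only
through $a/c^2$ and $b/c^2$, so we introduce an integrating factor for
each. Let $\rho$ be a non-zero solution of $\dot\rho/\rho=a/c^2$, and
define
\begin{equation}
x=\frac{c^2}{\rho^2}\,,\qquad F=(bx)^2\,,\qquad
N=\frac{a\rho}{bx}\,.\label{newvars}
\end{equation}
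Taking logarithmic derivatives shows that (\ref{flow}) is equivalent to
\[
\frac{\dot x}{x}=\frac{b}{c^2}\,,\qquad
\frac{\dot F}{F}=\frac{b}{a^2}\,,\qquad
\frac{\dot N}{N}=\frac{a-b}{a^2}\,.
\]
As $\dot\rho\ne0$, we may use $\rho$ as the radial coordinate. Let a
prime denote $d/d\rho=(x\rho/a)\,d/dt$. Using $a/b=xN/\rho$, the three
equations become
\begin{equation}
x'=\frac1N\,,\qquad F'=\frac{\rho^4}{N^3}\,,\qquad
NN'=2\lambda\rho^3\,,\qquad\text{where}\quad
\lambda\equiv\frac{x-\rho/N}{2F}\,.\label{reduced}
\end{equation}
The key point is that $\lambda$ is constant. Indeed (\ref{reduced})
gives
\begin{equation}
(2\lambda F)'=\Big(x-\frac{\rho}{N}\Big)'=\frac{\rho N'}{N^2}
=\frac{2\lambda\rho^4}{N^3}=2\lambda F'\,,
\end{equation}
and so $\lambda'F=0$. The third equation in (\ref{reduced}) now
integrates to $N^2=\lambda\rho^4+\mu$, and we arrive at (\ref{NFx}).

Conversely, the functions (\ref{NFx}) satisfy the second and third
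equations in (\ref{reduced}) by construction. They satisfy the first
because $x'=1/N-\rho N'/N^2+2\lambda F'=1/N$. Inverting
(\ref{newvars}), we obtain

\begin{prop}\label{localprop}
The solutions of (\ref{flow}) are exactly
\begin{equation}
a=\frac{N\sqrt F}{\rho}\,,\qquad b=\frac{\sqrt F}{x}\,,\qquad
c^2=x\rho^2\,,\qquad dt=\frac{x\rho\,d\rho}{a}\,,\label{abc}
\end{equation}
with $N$, $F$, $x$ given by (\ref{NFx}) on an interval where $\rho^2$,
$N^2$, $F$ and $x$ are positive. Either sign of $N$ and of $\sqrt F$ is
allowed. The resulting metric is (\ref{metric}).
\end{prop}

\subsection{The elementary solutions $\bA_8$ and $\bB_8$}

We first give a test for smoothness. The chiral spin bundle of $S^4$ is
the tautological bundle
$\bS=\{(\ell,\xi)\in\HP^1\times\HH^2:\ \xi\in\ell\}$. Let $M$ be either
$\bS$, or $\R^8=\HH^2$ with coordinate $\xi$. Let $Z$ be the locus
$\xi=0$, which is $S^4$ or a point. Writing $\xi=u\,p$ with $u=|\xi|$
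identifies $M\setminus Z$ with $(0,\infty)\times S^7$. The tensors
\[
u^2\,,\qquad \xi^\dagger d\xi=u\,du+u^2R\,,\qquad
|d\xi|^2=du^2+u^2\Big(\sum R_i^2+\tfrac14g_4\Big)
\]
are smooth on $M$, and on $\bS$ so is $g_4$. Suppose that
\begin{equation}
g=\alpha\,du^2+u^2\sum\beta_i\,R_i^2+\gamma\,g_4\,,\label{test}
\end{equation}
where $\alpha$ and $\beta_i$ are smooth positive functions of
$u^2\in[0,\infty)$ with $\beta_i(0)=\alpha(0)$.

\medskip\noindent$\bullet$
If $\gamma$ is also a smooth positive function of $u^2$, then $g$ is a
smooth metric on $\bS$, since
\[
g=\alpha\,|d\xi|^2+\sum\frac{\beta_i-\alpha}{u^2}\,(u^2R_i)^2
+(\gamma-\tfrac14\alpha u^2)\,g_4\,.
\]

\noindent$\bullet$
If $\gamma=\frac14u^2\delta$, where $\delta$ is a smooth positive
function of $u^2$ with $\delta(0)=\alpha(0)$, then $g$ is a smooth
metric on $\R^8$, since
\[
g=\delta\,|d\xi|^2+\sum\frac{\beta_i-\delta}{u^2}\,(u^2R_i)^2
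+\frac{\alpha-\delta}{u^2}\,(u\,du)^2\,.
\]
Along $Z$ these expressions reduce to $\alpha|d\xi|^2+\gamma g_4$ and
$\delta|d\xi|^2$, which are positive definite.

\medskip
The integral in (\ref{NFx}) is elementary when $\mu=0$. Take
\[
\lambda=1\,,\qquad N=\rho^2\,,\qquad F=1-\frac1\rho\,,\qquad
x=2-\frac1\rho\,.
\]
Then $F$ and $x$ are positive both for $\rho<0$ and for $\rho>1$. In
terms of $s=2\rho-1$ we have
\begin{equation}
a^2=\tfrac14(s^2-1)\,,\qquad a=s\,b\,,\qquad c^2=\tfrac12s(s+1)\,,\qquad
ds=2b\,dt\,,\label{elementary}
\end{equation}
and so
\begin{equation}
g=\frac{s^2\,ds^2}{s^2-1}+(s^2-1)(R_1^2+R_2^2)+\frac{s^2-1}{s^2}\,R_3^2
+\tfrac12s(s+1)\,g_4\,.\label{a8b8}
\end{equation}
The regions $s<-1$ and $s>1$ are the metrics $\bA_8$ and $\bB_8$ of
\cite{cglp2}, with the scale parameter there equal to $\frac12$. The
second is covered by section 3.3. For the first, put $\rho=-u^2$, so
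that $s=-1-2u^2$. Then (\ref{a8b8}) takes the form (\ref{test}) with
\[
\alpha=\frac{4s^2}{1+u^2}\,,\qquad \beta_1=\beta_2=4(1+u^2)\,,\qquad
\beta_3=\frac{4(1+u^2)}{s^2}\,,\qquad \delta=-4s\,.
\]
All of these equal 4 at $u=0$, and we have

\begin{prop}\label{aprop}
The metric (\ref{a8b8}) with $s<-1$ extends to a smooth metric $\bA_8$
on $\R^8$.
\end{prop}

\subsection{The family of solutions on the spin bundle}

For any $\lambda>0$, let $g_\lambda$ be the metric (\ref{metric}) on
$\rho>1$ with
\begin{equation}
N=\sqrt{1+\lambda(\rho^4-1)}\,,\qquad
F=\int_1^\rho\frac{\tilde\rho^4\,d\tilde\rho}{N(\tilde\rho)^3}\,,\qquad
x=\frac\rho N+2\lambda F\,.\label{family}
\end{equation}
These three functions are visibly positive. Put $\rho=1+u^2$. Since
$F(1)=0$ and $F'(1)=1$, we have $F=u^2h$, where $h$ is a smooth positive
function of $u^2$ with $h(0)=1$. Then $g_\lambda$ takes the form
(\ref{test}) with
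\[
\alpha=\frac{4x^2\rho^4}{N^2h}\,,\qquad
\beta_1=\beta_2=\frac{4N^2h}{\rho^2}\,,\qquad
\beta_3=\frac{4h}{x^2}\,,\qquad \gamma=x\rho^2\,.
\]
At $u=0$ we have $\rho=N=x=h=1$, so $\alpha=\beta_i=4$ and $\gamma=1$.
This proves

\begin{prop}\label{bprop}
For every $\lambda>0$, $g_\lambda$ extends to a smooth metric on $\bS$,
in which the zero section is the unit $S^4$.
\end{prop}

These are all the metrics $\bB_8$ and $\bB_8^\pm$ of \cite{cglp2}, up to
scale. They are labelled there by the value $z_0$, at the zero section,
of a variable $z$ satisfying $1+1/z=(a-b)c^2/a^3$. By (\ref{abc}) this
expression equals $2\lambda\rho^4/N^2$, and so $1/z_0=2\lambda-1$. Thus
$\lambda>1$ is the family $\bB_8^-$, for which $0<z_0<1$; $\lambda=1$ is
$\bB_8$; and $0<\lambda<1$ is the family $\bB_8^+$, for which
$-1<1/z_0<1$.

The two ends of the family can also be seen in (\ref{family}). At
$\lambda=0$ we have $N=1$, $x=\rho$, $F=\frac15(\rho^5-1)$, which is the
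Spin(7) metric of \cite{brysal,gibpagpop}. As $\lambda\to\infty$ with
$\rho>1$ fixed, both $x=1+\int_1^\rho d\tilde\rho/N$ and
$2\lambda F=x-\rho/N$ tend to 1. The circle then collapses, leaving
\[
\frac{2\,d\rho^2}{1-\rho^{-4}}+2\rho^2(1-\rho^{-4})(R_1^2+R_2^2)
+\rho^2g_4\,,
\]
which is the $G_2$ metric of \cite{brysal,gibpagpop} on an $\R^3$ bundle
over $S^4$.

\subsection{Behaviour at large distance}

We treat $\bA_8$ and $g_\lambda$ together. Near $|\rho|=\infty$ the
function $N/\rho^2$ is analytic in $1/\rho$, with limit $\sqrt\lambda$.
Since $F'=\rho^{-2}(N/\rho^2)^{-3}$, the functions $F$ and $x$ are also
analytic in $1/\rho$. Their limits are $F_\infty>0$ and
$x_\infty=2\lambda F_\infty$. Put $r=\sqrt{2x_\infty}\,|\rho|$, and
\begin{equation}
g_\infty=dr^2+r^2\,(R_1^2+R_2^2+\tfrac12g_4)+4b_\infty^2\,R_3^2\,,\qquad
b_\infty=(2\lambda x_\infty)^{-1/2}\,.\label{model}
\end{equation}
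Each coefficient of (\ref{metric}) is then the corresponding coefficient
of (\ref{model}), multiplied by an analytic function of $1/r$ that
equals 1 at $r=\infty$. In particular the end is at infinite distance,
and the metric is complete.

The metric $R_1^2+R_2^2+\frac12g_4$ is the squashed Einstein metric on
$\CP^3=S^7/U(1)$, the base of the asymptotic cone of the $G_2$ metric
above. So (\ref{model}) describes a circle bundle over that cone, with
fibres of constant length $4\pi b_\infty$. It follows that balls of
radius $L$ about any fixed point satisfy
\begin{equation}
{\rm Vol}(B_L)\sim C\,b_\infty\,L^7\qquad(L\to\infty)\,,\label{growth}
\end{equation}
where $C>0$ is a numerical constant.

For $g_\lambda$, the equation $x'=1/N$ gives
\[
\frac{1}{2b_\infty^2}=\lambda x_\infty=\lambda+\sqrt\lambda
\int_1^\infty\frac{d\rho}{\sqrt{\rho^4-1+\lambda^{-1}}}\,.
\]
The integral increases with $\lambda$, and is bounded by
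$\int_1^\infty(\rho^4-1)^{-1/2}d\rho<\infty$. The right-hand side
therefore increases strictly from 0 to $\infty$. In summary,

\begin{prop}\label{alcprop}
The metrics $\bA_8$ and $g_\lambda$ are complete and ALC: they approach
(\ref{model}) with relative error $O(1/r)$. Along the family
$g_\lambda$, the length of the circle at infinity takes every positive
value exactly once.
\end{prop}

\section{Holonomy, parallel spinor and calibration}

Let $(M,g)$ be $\bA_8$ or $(\bS,g_\lambda)$. It is complete and simply
connected. By Propositions \ref{flowprop} and \ref{localprop}, $\Phi$ is
parallel on $M\setminus Z$. Since $Z$ has codimension at least 4, every
loop based outside $Z$ is a $C^1$ limit of loops that avoid $Z$, and so
its parallel transport preserves $\Phi$. Thus $\Phi$ extends to a
parallel form on $M$, the holonomy lies in Spin(7), and $g$ is
Ricci-flat.

Equality of the holonomy with Spin(7) needs an argument, since flat
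space also solves (\ref{flow}). We use two classical facts about simply
connected Riemannian manifolds.

\medskip\noindent$\bullet$ (de Rham; see \cite[Chapter IV]{kobnom}.)
The tangent bundle is an orthogonal sum of parallel subbundles, one with
trivial holonomy and the others irreducible and non-trivial. The
decomposition is unique up to order, so a connected group of isometries
preserves each summand.

\medskip\noindent$\bullet$ (Berger; see \cite[Chapter 10]{besse}.)
An irreducible Ricci-flat 8-manifold has holonomy $SO(8)$, Spin(7),
$SU(4)$ or $Sp(2)$. In the last two cases the space of parallel 2-forms
has dimension 1 or 3 respectively.

\medskip
We first show that $M$ is irreducible. Let $\cH$ be the rank-4
distribution $dt=R_i=0$ on $M\setminus Z$. The stabiliser
$Sp(1)\subset K$ of a point acts irreducibly on $\cH$ and trivially on
$\cH^\perp$. Each de Rham summand therefore either contains $\cH$ or is
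orthogonal to it, and by connectedness one summand $W$ contains $\cH$
throughout $M\setminus Z$. Being parallel, $W$ contains $\nabla_UV$ and
$[U,V]$ for all sections $U$, $V$ of $\cH$. From (\ref{structure}) and
(\ref{ansatz}),
\[
R_i([U,V])=\tfrac12J^i(U,V)\,,\qquad
dt(\nabla_UU)=-\frac{\dot c}{c}\,|U|^2\,.
\]
The first formula shows that $W$ contains $TS^7$. Since $c$ is not
constant, the second shows that $W=TM$. So $M$ is irreducible or flat.
If it were flat it would be Euclidean $\R^8$, contradicting
(\ref{growth}).

Suppose next that the holonomy is $SU(4)$ or $Sp(2)$. The group $K$ is
connected, and its Lie algebra is simple of dimension 10, so it acts
trivially on any real vector space of dimension at most 3. Hence there
is a $K$-invariant parallel 2-form $\omega\ne0$. It is exact on
$(0,\infty)\times S^7$, and by averaging it has an invariant primitive.
An invariant 1-form vanishes on $\cH$, so the primitive is
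$h_0\,dt+\sum h_iR_i$, with coefficients depending only on $t$. Thus
\[
\omega=\sum_i\Big(\dot h_i\,dt\wedge R_i-2h_i\,R_j\wedge R_k
-\tfrac12h_i\,J^i\Big)\,.
\]
The metric (\ref{ansatz}) is diagonal in a $t$-independent coframe, so
$e^m$ and $\hat e^m$ are parallel along the radial geodesics. The
components of $\omega$ in this coframe are therefore constant, and so
$h_i/(a_ja_k)$ and $h_i/c^2$ are constant. Some $h_i$ with $i\ge1$ is
non-zero, and hence $c^2/(ab)$ or $c^2/a^2$ is constant. But $c^2/(ab)$
is unbounded at large distance. The ratio $c^2/a^2$ tends to 2 there,
whereas at $Z$ it tends to 1 on $\R^8$ and to $\infty$ on $\bS$. This
contradiction shows that the holonomy is Spin(7).

The group Spin(7) fixes exactly one spinor $\eta$ up to scale
\cite{joyce}. So there is exactly one parallel spinor, and it has
constant components in the frame used in (\ref{cayley}). If $\Gamma_m$
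and $\hat\Gamma_m$ are the Dirac matrices belonging to $e^m$ and
$\hat e^m$, it is determined by
\begin{equation}
\Gamma_{0i}\,\eta=\Gamma_{jk}\,\eta=-\hat\Gamma_{0i}\,\eta
=-\hat\Gamma_{jk}\,\eta\,.\label{spinor}
\end{equation}
Indeed, these equations express invariance under the anti-self-dual
rotations of each of the two 4-planes, and under their simultaneous
self-dual rotations. All of these preserve (\ref{cayley}). The spinors
fixed by the former make up a product of two doublets for the latter,
and this contains just one singlet.

Finally, $\Phi$ is a calibration \cite{harlaw}. It restricts to the
volume form on $\cH$, and hence by continuity on the zero section of
$\bS$. The zero section is thus a Cayley submanifold. For every
$\lambda$, the least volume of a cycle generating
$H_4(\bS;\mathbb Z)=\mathbb Z$ is therefore that of the unit $S^4$. A
homothety between $g_\lambda$ and $g_{\tilde\lambda}$ must then be an
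isometry. By (\ref{growth}) it preserves $b_\infty$, and Proposition
\ref{alcprop} gives $\lambda=\tilde\lambda$.

Collecting these results, we have

\begin{thm}\label{mainthm}
The metric $\bA_8$ on $\R^8$, and the metrics $g_\lambda$, $\lambda>0$,
on the chiral spin bundle of $S^4$, are smooth and complete, and have
holonomy exactly {\rm Spin(7)}. Each is asymptotic to a circle bundle,
with fibres of constant length, over the cone on the squashed Einstein
metric of $\CP^3$. The parallel 4-form and spinor are given by
(\ref{cayley}) and (\ref{spinor}). The metrics $g_\lambda$ make up
$\bB_8^+$, $\bB_8$ and $\bB_8^-$; no two of them are homothetic, and in
each the zero section is a Cayley submanifold.
\end{thm}

\section{$L^2$ harmonic 4-forms on $\bA_8$ and $\bB_8$}

We finish by checking the harmonic forms found in \cite{cglp1,cglp2}.
Orient $M$ so that $\Phi$ is self-dual. For $\vep=\pm1$ and functions
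$f_1$, $f_2$, $f_3$ of $t$, reweight the terms of $\Phi$ to define
\begin{align*}
\Psi={}&f_1\,\big(c^4\nu+8\vep a^2b\,dt\wedge R_{123}\big)
-c^2f_2\,\big(4a^2X_3+2\vep b\,dt\wedge R_3\wedge J^3\big)\\
&-c^2f_3\,\big(4ab\,(X_1+X_2)
+2\vep a\,dt\wedge(R_1\wedge J^1+R_2\wedge J^2)\big)\,.
\end{align*}
Then ${*\Psi}=\vep\Psi$ and $|\Psi|^2=2f_1^2+4f_2^2+8f_3^2$. By
(\ref{d3}) and (\ref{elementary}), $\Psi$ is closed, and so harmonic for
the metric (\ref{a8b8}), when
\begin{align}
\vep\,\frac{d}{ds}\big[s^2(s+1)^2f_1\big]
&=2s(s+1)\,(f_2+2sf_3)\,,\nonumber\\
\vep\,\frac{d}{ds}\big[s(s-1)(s+1)^2f_2\big]
&=(s+1)\,\big((s-1)f_1-2sf_2+4s^2f_3\big)\,,\label{harm}\\
\vep\,\frac{d}{ds}\big[(s-1)(s+1)^2f_3\big]
&=(s+1)\,\big((s-1)f_1+2sf_2\big)\,.\nonumber
\end{align}
The table lists three solutions, each with a common denominator $D$. On
substitution, both sides of the $n$th equation in (\ref{harm}) become
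$2(s+1)E_n/D$.
{\footnotesize
\[
\begin{array}{c|c|c|c}
&\bA_8,\ \vep=+1&\bB_8,\ \vep=+1&\bB_8,\ \vep=-1\\ \hline
D&s^3(s-1)^3&s^3(s+1)^5&s^3(s+1)^4\\
Df_1&2(s-1)^2&2(s^4+6s^3+16s^2+6s+1)&-2(5s^3+3s^2+3s+1)\\
Df_2&-(s^2-4s+1)&-(s^4+4s^3+4s+1)&(s-1)(5s^2+4s+1)\\
Df_3&-s&-s(s^2+8s+1)&s(s-1)\\ \hline
E_1&-s(s-1)(3s-1)&-s(3s^4+20s^3+2s^2+4s+1)&s(s-1)(7s^2+4s+1)\\
E_2&-7s^2+4s-1&-7s^4+8s^3-6s^2-4s-1&(1-s)(8s^3+7s^2+4s+1)\\
E_3&s^2+2s-1&s^4+10s^3-14s^2-6s-1&(s-1)(s^2-2s-1)
\end{array}
\]}

In each case the $f_n$ are bounded on the relevant range, $s\le-1$ or
$s\ge1$, and are $O(s^{-4})$ at infinity. The volume element is
proportional to $a^2c^4\,|ds|=O(s^6)\,|ds|$, so $\Psi$ lies in $L^2$.

To see that $\Psi$ is smooth across $Z$, cut off a test form within
distance $\tau$ of $Z$. The derivative of the cut-off is $O(\tau^{-1})$,
on a set of volume $O(\tau^4)$. As $\Psi$ is bounded, letting $\tau\to0$
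shows that it is weakly closed and coclosed on $M$. It is then smooth by
elliptic regularity.

These are the three forms of \cite{cglp2}. The functions $u_n(r)$ used
there are given by $(f_1,f_2,f_3)=16\,(u_1,u_2,-u_3)$, with
$s=-\frac12(r+1)$ on $\bA_8$ and $s=\frac12(r-1)$ on $\bB_8$. The
duality labels in \cite{cglp2} are the reverse of ours, and the form on
$\bA_8$ is said there to have duality opposite to that of $\Phi$. The
table shows that it has the same duality as $\Phi$. As an independent
check, this form is non-zero and $K$-invariant at the origin of $\R^8$.
Under Spin(7) the anti-self-dual 4-forms are isomorphic to the traceless
symmetric tensors, and these contain no non-zero $K$-invariant element,
because $K$ acts irreducibly on $\R^8$.

We have proved

\begin{prop}\label{harmprop}
The manifold $\bA_8$ carries a smooth non-zero $L^2$ harmonic 4-form
with the same duality as the Cayley form. The manifold $\bB_8$ carries
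two smooth non-zero $L^2$ harmonic 4-forms, one of each duality.
\end{prop}

\end{document}
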